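\documentclass[11pt,a4paper]{article}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Hilton--Milner Theorem for Matchings in Permutations}
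\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $\cF\subseteq S_n$ without $s$ pairwise disjoint permutations has at most $(s-1)(n-1)!$ members. Cao and Zhang proved that only disjoint unions of $s-1$ $1$-cosets attain this bound, and asked how large $\cF$ can be if no $s-1$ $1$-cosets cover it. The answer was known for $s\le n/(2^{17}\log n)$. We solve the problem for all sufficiently large $n$ and every $2\le s\le n$. The maximum is $(s-1)(n-1)!-d_n/(n-1)+1$, where $d_n$ is the number of derangements. Up to symmetry, there is one extremal family when $s\le n-2$, and there are exactly two when $s\in\{n-1,n\}$. We also prove a stability theorem with linear error for all $n\ge s\ge2$. The main new tool is a theorem on completing a Latin rectangle while avoiding a family of $O((n-1)!)$ forbidden rows.
\end{abstract}

\section{Introduction}

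The matching number $\nu(\cA)$ of a family of sets is the largest number of pairwise disjoint members, and its covering number $\tau(\cA)$ is the least size of a set meeting every member. The Erd\H{o}s matching problem~\cite{Erdos} asks for the largest uniform family with $\nu(\cA)<s$. On a large ground set, the optimal family has $\tau(\cA)=s-1$. The next question is how large a family with $\nu(\cA)<s\le\tau(\cA)$ can be. Hilton and Milner~\cite{HM} answered it for $s=2$. For general $s$ and a large enough ground set, it was answered by Bollob\'as, Daykin and Erd\H{o}s~\cite{BDE} and, in a wider range, by Frankl and Kupavskii~\cite{FK}. We study the same question for permutations.

The elements of $[n]^2$, which are the edges of $K_{n,n}$, will be called \emph{cells}. A \emph{line} is a row or a column, and two cells are \emph{compatible} if no line contains both. We view $\sigma\in S_n$ as the set of cells $(i,\sigma(i))$, so that disjointness, $\nu$ and $\tau$ are defined for permutations. For a cell $x$ and a set of cells $X$, put
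\[
 S_n(x)=\{\sigma\in S_n:x\in\sigma\},\qquad
 \cU(X)=\bigcup_{x\in X}S_n(x),\qquad
 N_X(\sigma)=|\sigma\cap X|.
\]
The families $S_n(x)$ are the \emph{$1$-cosets}.

Deza and Frankl~\cite{DF} showed that $\nu(\cF)<2$ implies $|\cF|\le(n-1)!$. Cameron and Ku~\cite{CK} and Larose and Malvenuto~\cite{LM} identified the $1$-cosets as the extremal families. The argument of Deza and Frankl gives, more generally,
\begin{equation}\label{eq:classical}
 \nu(\cF)<s\quad\Longrightarrow\quad|\cF|\le(s-1)(n-1)!.
\end{equation}
Cao and Zhang~\cite[Theorem~1.1]{CZ} proved for all $n\ge s\ge2$ that equality holds exactly when $\cF=\cU(X)$ for a set $X$ of $s-1$ cells in one line. Their theorem does not address families of smaller size.

The Hilton--Milner problem in $S_n$ was solved for $s=2$ and large $n$ by Ellis~\cite{Ellis}; see Wen and Lv~\cite{WL} for recent results on $t$-intersecting families. To describe the answer for larger $s$, let
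\[
 \cD(\eta,x)=\{\sigma\in S_n(x):\sigma\cap\eta=\varnothing\}
 \qquad(\eta\in S_n,\ x\notin\eta).
\]
This family has size $d_{n,1}=d_n/(n-1)$, where $d_n$ is the number of derangements of $[n]$. Let $\eta_0$ be the transposition $(1\ n)$, and define
\[
 \cH_{n,s}=\bigl(\{\sigma:\sigma(1)<s\}\cup\{\eta_0\}\bigr)\setminus\cD\bigl(\eta_0,(1,1)\bigr).
\]
Inozemtsev, Kolupaev and Kupavskii~\cite{IKK} used spread approximations to prove that $\cH_{n,s}$ is the unique largest family with $\nu<s\le\tau$ when $s\le n/(2^{17}\log n)$. Here uniqueness is up to \emph{isomorphism}, that is, left and right composition and inversion. They raised the question of removing the logarithm. Cao and Zhang~\cite[Problem~5.1]{CZ} asked for the maximum and the extremal families in the whole range $2\le s\le n$.

Our first theorem solves this problem for large $n$. A second extremal family appears at the top of the range: for $s\in\{n-1,n\}$, let
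\[
 \cH'_{n,s}=\bigl(\{\sigma:\sigma(1)<s\}\cup\{\eta_0\}\bigr)\setminus\cD\bigl(\eta_0,(2,n-1)\bigr).
\]

\begin{theorem}\label{thm:HM}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ and $2\le s\le n$, and let $\cF\subseteq S_n$ satisfy $\nu(\cF)<s\le\tau(\cF)$. Then
\[
 |\cF|\le(s-1)(n-1)!-d_{n,1}+1.
\]
Equality holds if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cF$ is isomorphic to $\cH_{n,s}$;
\item $s\in\{n-1,n\}$ and $\cF$ is isomorphic to $\cH'_{n,s}$.
\end{enumerate}
Both families satisfy the hypotheses, and they are not isomorphic.
\end{theorem}

It follows that we can say exactly how far below \eqref{eq:classical} the structure found by Cao and Zhang persists. The answer changes at $s\sim n/e$.

\begin{corollary}\label{cor:gap}
Let $n\ge n_0$ and $3\le s\le n$. If $\nu(\cF)<s$ and $\cF$ is not contained in a union of $s-1$ pairwise disjoint $1$-cosets, then
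\[
 |\cF|\le(s-1)(n-1)!-\min\bigl\{d_{n,1}-1,\ \max\{1,s-3\}\,(n-2)!\bigr\}.
\]
This bound is attained for every such $n$ and $s$.
\end{corollary}

Our second theorem is a stability form of \eqref{eq:classical}, with no restriction on $n$, $s$ or $|\cF|$.

\begin{theorem}\label{thm:stability}
There is an absolute constant $K$ such that, whenever $n\ge s\ge2$ and $\cF\subseteq S_n$ satisfies $\nu(\cF)<s$, some set $X$ of $s-1$ cells satisfies
\[
 |\cF\triangle\cU(X)|\le\sum_{\sigma\in S_n}|\one_{\cF}(\sigma)-N_X(\sigma)|
 \le K\bigl((s-1)(n-1)!-|\cF|\bigr).
\]
\end{theorem}

The middle sum is always at least $(s-1)(n-1)!-|\cF|$, so the bound is optimal up to the value of $K$.

A \emph{one-factorization} is a set of $n$ pairwise disjoint permutations, called its \emph{factors}. Equivalently, it is the set of rows of a Latin square. We pass from stability to an exact result by means of the following completion theorem.

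\begin{theorem}\label{thm:avoid}
Fix an integer $t\ge1$ and a real $C>0$, and let $n$ be sufficiently large. Let $H$ be a union of $t$ pairwise disjoint permutations, and let $\cB\subseteq S_n$ satisfy $|\cB|\le C(n-1)!$. Suppose that every cell outside $H$ lies in at least $n^{-1/50}(n-1)!$ permutations that are disjoint from $H$ and do not belong to $\cB$. Then $[n]^2\setminus H$ can be partitioned into $n-t$ permutations, none of which belongs to $\cB$.
\end{theorem}

We now outline the proofs and the sources of the ideas. Theorem~\ref{thm:stability} starts from the four-term relation of Cao and Zhang~\cite[Lemma~3.2]{CZ}. We place linearly many such exchanges in a single one-factorization. A character estimate then shows that $\one_{\cF}$ is nearly linear, and a theorem of Filmus~\cite{Filmus} applies.

For a family as large as $\cH_{n,s}$, the resulting error is still of order $(n-1)!$. We next find an integral linear function $\ell$ that is at least $\one_\cF$ on all but $o((n-1)!)$ permutations. If $\eta$ is an exception, then every one-factorization through $\eta$ contains a permutation on which $\one_{\cF}<\ell$. Theorem~\ref{thm:avoid} with $t=1$ shows that these permutations include almost all of some $\cD(\eta,x)$. With $t=2$, it shows that they include all of it.

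To prove Theorem~\ref{thm:avoid}, we modify a Latin square that is close to the table of a dihedral group. The use of $2\times2$ subsquares of a fixed square to insert prescribed entries goes back to Chetwynd and H\"aggkvist~\cite{CH} and was developed by Bartlett~\cite{Bartlett}. The additional task here is to keep every factor out of $\cB$.

The paper is organized as follows. Section~2 collects known results and two second-moment estimates. Section~3 constructs the one-factorization used in the later arguments. Section~4 proves Theorem~\ref{thm:avoid}, and Section~5 proves Theorems~\ref{thm:stability} and~\ref{thm:HM} and Corollary~\ref{cor:gap}. Section~6 discusses small orders, which remain open.

\section{Functions on the symmetric group}

\subsection{Notation and known results}

Unless stated otherwise, $n$ is sufficiently large. Asymptotic notation may depend on the constants $C$ and $t$, but it is uniform in $s$ and in all families and functions. Write $N_x=N_{\{x\}}$. For $w:S_n\to\R$, define
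\[
 \mu(w)=\frac1{(n-1)!}\sum_{\sigma}w(\sigma),\qquad
 \mu_x(w)=\mu(wN_x),\qquad
 \|w\|^2=\frac1{n!}\sum_\sigma w(\sigma)^2.
\]
We call $\mu(w)$ the \emph{mass} of $w$, and apply this notation to families through their indicators. Let $U_n$ be the span of the functions $N_x$. For every one-factorization $L$,
\begin{equation}\label{eq:linear-sum}
 \sum_{\sigma\in L}\ell(\sigma)=\mu(\ell)\qquad(\ell\in U_n).
\end{equation}
By K\"onig's theorem, any set of pairwise disjoint permutations extends to a one-factorization.

If $0\le w\le1$ and $Z$ is a set of cells, then
\begin{equation}\label{eq:heavy}
 \sum_{x\in Z}\mu_x(w)\le\mu(w)+\mu\left(\binom{N_Z}2\right)\le\mu(w)+\frac{|Z|^2}n.
\end{equation}
In particular, if $\mu(w)\le C$ and $\varepsilon\ge n^{-1/3}$, then at most $(C+1)/\varepsilon$ cells satisfy $\mu_x(w)\ge\varepsilon$.

Let $F$ have at most two cells in each line, and fix $j\in\{1,2\}$ pairwise compatible cells outside $F$. By inclusion--exclusion, the number of permutations that contain these cells and avoid $F$ is
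\begin{equation}\label{eq:poisson}
 \bigl(e^{-|F|/n}+o(1)\bigr)(n-j)!.
\end{equation}

Part (i) of the next theorem is due to Ellis, Friedgut and Pilpel~\cite{EFP}, and part (ii) to Filmus~\cite[Theorem~1.1]{Filmus}.

\begin{theorem}\label{thm:FKN}
Let $f:S_n\to\{0,1\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f\in U_n$, then $f=N_X$ for a set $X$ of cells in one line.
\item If $f$ has mean at most $1/2$ and $\|f-\ell\|^2\le\varepsilon$ for some $\ell\in U_n$, then there is a set $Y$ of cells, with $O(\varepsilon n^2)$ compatible pairs, such that $f$ and $\one_{\cU(Y)}$ differ on $O(\varepsilon n!)$ permutations.
\end{enumerate}
\end{theorem}

Since $0\le N_Y-\one_{\cU(Y)}\le\binom{N_Y}2$, part (ii) gives $\mu(|f-N_Y|)=O(\varepsilon n)$. We also use the Lov\'asz local lemma in the following form.

\begin{lemma}\label{lem:LLL}
Consider finitely many independent random variables and finitely many events. Suppose that each event $E$ is determined by a nonempty set $v(E)$ of the variables, and give it weight $2^{|v(E)|}\Pr(E)$. If the events involving any one variable have total weight at most $1/2$, then with positive probability no event occurs.
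\end{lemma}

\begin{proof}
Denote the weights by $x_E$. The product of $1-x_{E'}$ over the events involving a given variable is at least $1/2$. Hence $\Pr(E)\le x_E\prod(1-x_{E'})$, where $E'$ ranges over the events sharing a variable with $E$. The general local lemma~\cite[Lemma~5.1.1]{AS} applies.
\end{proof}

\subsection{Random relabellings}

A \emph{random relabelling} is a map $\sigma\mapsto\pi_1\sigma\pi_2$, with $\pi_1,\pi_2$ independent and uniform in $S_n$. It also acts on cells, families and functions. We apply it either to a one-factorization or, equivalently, to all the other data.

For a partition $\lambda$ of $n$, let $\hat\chi_\lambda=\chi_\lambda/\chi_\lambda(1)$ be the normalized irreducible character, and let $w_\lambda$ be the $\lambda$-isotypic component of $w$. The space $U_n$ is the sum of the components indexed by $(n)$ and $(n-1,1)$. Averaging over a conjugacy class acts on each component as multiplication by the normalized character. Therefore, for fixed $\rho,\rho'\in S_n$,
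\begin{equation}\label{eq:fourier}
 \E\,w(\pi_1\rho\pi_2)w(\pi_1\rho'\pi_2)=\sum_\lambda\|w_\lambda\|^2\hat\chi_\lambda(\rho^{-1}\rho').
\end{equation}
The partitions $(n)$, $(1^n)$, $(n-1,1)$ and $(2,1^{n-2})$ have normalized characters $1$, $\sgn$, $(\fix-1)/(n-1)$ and $\sgn\cdot(\fix-1)/(n-1)$, where $\fix$ counts fixed points.

\begin{lemma}\label{lem:character}
For every other partition $\lambda$ and every $\sigma\in S_n$,
\[
 |\hat\chi_\lambda(\sigma)|\le(\fix(\sigma)/n)^2+O(1/n).
\]
\end{lemma}

\begin{proof}
Put $f=\max\{1,\fix(\sigma)\}$. M\"uller and Schlage-Puchta~\cite[Theorem~1]{MSP} proved that, for an absolute constant $b>0$ and large $n$,
\[
 |\hat\chi_\lambda(\sigma)|\le\chi_\lambda(1)^{-b\log(n/f)/\log n};
\]
see also~\cite[Theorem~1.1]{OTT}. This suffices if $\chi_\lambda(1)\ge n^{2/b}$.

Otherwise, the standard lower bounds on character degrees (see~\cite{EFP}) show that $\lambda$ or its conjugate has first part $n-d$ with $2\le d=O(1)$. We may assume that $\lambda$ does. Then $\chi_\lambda$ is one of boundedly many polynomials in the numbers of $i$-cycles, $i\le d$. This polynomial has weighted degree $d$ when the $i$th variable has weight $i$~\cite[Section~I.7]{Macdonald}. The coefficient of $\fix^d$ is nonzero, and every other monomial is $O(n^{d-1})$. Thus $\hat\chi_\lambda(\sigma)=(\fix(\sigma)/n)^d+O(1/n)$.
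\end{proof}

If $0\le w\le1$, then $\|w\|^2\le\mu(w)/n$, and the trivial and sign components have norm at most $\mu(w)/n$. Consequently,
\begin{equation}\label{eq:pair}
 \E\,w(\pi_1\rho\pi_2)w(\pi_1\rho'\pi_2)
 \le\frac{2\mu(w)^2+O\bigl((1+|\rho\cap\rho'|)\mu(w)\bigr)}{n^2}.
\end{equation}

\begin{lemma}\label{lem:level-one}
If $0\le w\le1$ and $\mu(w)\le C$, then
\[
 n\|w_{(n-1,1)}\|^2\le\mu(w)\max_x\mu_x(w)+O(n^{-1/4}).
\]
\end{lemma}

\begin{proof}
Put $b_x=\mu_x(w)-\mu(w)/n$. These numbers sum to zero along each line. Comparing means on $1$-cosets gives $w_{(n-1,1)}=\frac{n-1}n\sum_xb_xN_x$, and hence $n\|w_{(n-1,1)}\|^2=\frac{n-1}n\sum_xb_x^2$.

For a set $Z$ of $j$ cells and a uniform permutation, Chatterjee's inequality~\cite[Proposition~1.1]{Chatterjee} states that
\[
 \Pr(|N_Z-j/n|\ge z)\le2\exp\bigl(-z^2/(4j/n+2z)\bigr).
\]
Taking $z=20(1+\sqrt{j/n})\log n$, we obtain
\[
 \Bigl|\sum_{x\in Z}b_x\Bigr|=\bigl|\mu\bigl(w(N_Z-j/n)\bigr)\bigr|=O\bigl((1+\sqrt{j/n})\log n\bigr).
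\]
Order the cells by decreasing $|b_x|$. At least half of the first $j$ values have the same sign, so the $j$th is $O((1/j+1/\sqrt{jn})\log n)$. The terms with $j>n^{1/3}$ therefore contribute $O(n^{-1/4})$ to $\sum b_x^2$. For the remaining terms, use $b_x^2\le\mu_x(w)^2+C^2/n^2$ and \eqref{eq:heavy}.
\end{proof}

\section{A flexible one-factorization}

From now on, put
\[
 m=\lfloor n^{1/10}\rfloor,\qquad\delta=n^{-1/100},\qquad\theta=\delta^{1/3}.
\]

\subsection{The construction}

Choose $0\le r<2m$ so that $2m$ divides $n+r$. Let $G$ be the dihedral group of order $n+r$, and let $A_0$ be its subgroup of $m$ rotations, which is normal. Identify $[n]$ with a subset of $G$. The \emph{colour} of $(u,v)\in G^2$ is $u^{-1}v$.

\begin{lemma}\label{lem:base}
There are a union $\Omega$ of cosets of $A_0$, with $n-|\Omega|=\Theta(n/m)$, and pairwise disjoint permutations $\sigma_c\in S_n$, $c\in\Omega$, with the following property. Call a cell \emph{regular} if its colour $c$ lies in $\Omega$ and the cell belongs to $\sigma_c$. Then each $\sigma_c$ has at most $4m$ irregular cells, and each line has $O(n/m)$ irregular cells.
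\end{lemma}

\begin{proof}
The cells of colour $c$ form a matching $T_c$ that misses at most $r$ rows and equally many columns. Pair the missed rows with the missed columns, and call each resulting triple $(c,u,v)$ a gap. Every line occurs in at most $r$ gaps.

Omit each coset of $A_0$ from $\Omega$ independently with probability $1/m$. A cell $(u',v')\in T_c$ is \emph{suitable} for the gap $(c,u,v)$ if the colours of $(u,v')$ and $(u',v)$ are both omitted. This has probability at least $m^{-2}$ and depends on at most two cosets. For a fixed gap, each coset is relevant to at most $2m$ cells, so at least $(n-r)/(4m)$ of these events are mutually independent. By Chernoff's bound, we can choose $\Omega$ so that $\Theta(n/m)$ colours are omitted and every gap has at least $n^{0.7}/10$ suitable cells.

Treat the gaps with $c\in\Omega$ in turn. For each, remove a suitable cell $(u',v')$ from $T_c$ and insert $(u,v')$ and $(u',v)$. We require that $(u',v')$ has not been removed before, that each of its lines contains fewer than $n^{0.6}$ removed cells, and that neither new cell has been inserted before. There are $O(mn)$ gaps, so only $O(n^{1/2})$ lines are excluded. Each line contains at most $r+n^{0.6}+1$ inserted cells. The requirements therefore exclude $O(n^{0.6})$ choices, and the process can be completed. It turns the matchings $T_c$ into the required permutations.
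\end{proof}

Extend these permutations to a one-factorization $L_0$, and call the $\Theta(n/m)$ added factors \emph{spare}. A \emph{bundle} is a set $B=\{\sigma_c:c\in c_0A_0\}$ with $c_0\in\Omega$. A coset $A$ of $A_0$ is \emph{intact} for $B$ if $A\subseteq[n]$ and $\sigma_c(u)=uc$ for all $u\in A$ and $\sigma_c\in B$. By Lemma~\ref{lem:base}, the intact cosets contain all but $O(m^3)$ rows.

All members of $B$ map an intact coset $A$ onto the same set $Ac_0$. Hence, if $\pi$ preserves each intact coset and fixes all other rows, then $B\pi=\{\sigma\pi:\sigma\in B\}$ covers the same cells as $B$. We call $B\pi$ a \emph{version} of $B$. Replacing any bundles by versions gives another one-factorization. Let $\overline w(B)$ be the average of $\sum_{\sigma\in B\pi}w(\sigma)$ over all such $\pi$.

\subsection{Choosing versions}

\begin{lemma}\label{lem:bundle}
Let $0\le w\le1$ and $\mu(w)\le C$. Under a random relabelling,
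\[
 \E\sum_B\overline w(B)^2\le\mu(w)\max_x\mu_x(w)+O(1/m).
\]
\end{lemma}

\begin{proof}
Fix $\sigma,\sigma'\in B$, possibly equal. Choose $\pi,\pi'$ as above, independently and uniformly, and put $\omega=(\sigma\pi)^{-1}\sigma'\pi'$. The restrictions of $\omega$ to the intact cosets are independent uniform permutations, and the rest of $\omega$ is deterministic. Hence
\[
 \E\fix(\omega)\le n/m+O(m^3),\qquad
 \E\fix(\omega)^2=O(n^2/m^2),\qquad
 \E\sgn(\omega)=\E\sgn(\omega)\fix(\omega)=0.
\]
There are at most $nm$ triples $(B,\sigma,\sigma')$. By \eqref{eq:fourier} and Lemma~\ref{lem:character}, the expectation in the statement is at most
\[
 nm\left(\frac{\mu(w)^2}{n^2}+\Bigl(\frac1m+O\Bigl(\frac{m^3}n\Bigr)\Bigr)\|w_{(n-1,1)}\|^2+O(m^{-2})\|w\|^2\right).
\]
Now apply Lemma~\ref{lem:level-one} and $\|w\|^2\le C/n$.
\end{proof}

\begin{proposition}\label{prop:select}
Let $0\le w\le1$, with $\mu(w)\le C$ and $\mu_x(w)\le C\delta$ for all $x$. Let $Z$ be a set of at most $C/\delta$ cells. For $x\in Z$, let $\cT_x\subseteq S_n(x)$ have mass at least $\delta^2$. After a random relabelling, the following hold with probability $1-o(1)$.
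\begin{enumerate}[label=\textup{(\roman*)}]
\item Every bundle has $\overline w(B)\le\theta$, and every spare factor has $w(\sigma)\le\theta$.
\item The cells of $Z$ are covered by distinct bundles. The bundle covering $x\in Z$ has a version with one member in $\cT_x$ and with $w\le\theta$ on all its other members.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:bundle} gives $\E\sum_B\overline w(B)^2=O(\delta)=o(\theta^2)$. The expected sum of $w$ over the spare factors is $O(1/m)=o(\theta)$. Markov's inequality proves (i).

A given cell lies in a spare factor with probability $O(1/m)$, and two given cells are covered by the same bundle with probability $O(m/n)$. This proves the first assertion of (ii).

Fix $x\in Z$, and put $p=\mu(\cT_x)$ and $P_x=\sum_B\overline{\one_{\cT_x}}(B)$. Only the bundle covering $x$ contributes, and $P_x$ is the proportion of its versions that meet $\cT_x$. We have $\E P_x=p-O(1/m)$, while Lemma~\ref{lem:bundle} gives $\E P_x^2\le p^2+O(1/m)$. By Chebyshev's inequality, with probability $1-O(\delta^{-5}/m)=1-o(1)$ we have $P_x\ge\delta^2/2$ for every $x\in Z$.

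Finally, if one member of a relabelled version is conditioned to contain $x$, then each other member is uniform on $S_n\setminus S_n(x)$. The expected sum of $w$ over these other members is thus $O(m/n)$. With probability $1-O(|Z|m/\sqrt n)$, the average of this sum over all versions is at most $n^{-1/2}$ for every $x\in Z$. The sum then exceeds $\theta$ for a proportion at most $n^{-1/2}/\theta<\delta^2/2$ of the versions, and (ii) follows.
\end{proof}

\section{One-factorizations with prescribed factors}

In this section we prove Theorem~\ref{thm:avoid}. Let $H_0$ be the union of $t$ fixed spare factors. We shall discard these factors and make small changes to the others, so that they cover the complement of $H$ instead of the complement of $H_0$.

\subsection{Ejections and switches}

We regard sets of cells as $0$--$1$ matrices. An edge of a closed walk in $K_{n,n}$ is \emph{negative} if it is traversed from a row to a column, and \emph{positive} otherwise. The \emph{value} of the walk is the sum of its positive edges minus the sum of its negative edges. A \emph{move} on a permutation deletes some cells and inserts another matching between the same rows and columns. Moves that delete disjoint sets of cells can be made simultaneously, and their effects add. We use two kinds of operation.

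To \emph{eject} a cell $(u,v)$ from a permutation $\rho$, choose independent uniform rows $u',u''$, put $v'=\rho(u')$ and $v''=\rho(u'')$, and make the replacement
\[
 (u,v),\ (u',v'),\ (u'',v'')\quad\longrightarrow\quad(u,v'),\ (u',v''),\ (u'',v).
\]
This is a move if the three rows are distinct. We say that the ejection \emph{uses} $(u',v')$ and $(u'',v'')$.

A \emph{quadrilateral} is a closed walk $u_1v_1u_2v_2$, with rows $u_i$ and columns $v_i$. Its \emph{switch} is defined as follows. Put $c_i=u_i^{-1}v_i$. If exactly one of $c_1,c_2$ is a rotation, let $d=c_2$. Otherwise choose $d$ uniformly from the coset of the rotation subgroup that contains neither of them. For each $i$ with $c_i\ne d$, put $\bar u_i=v_id^{-1}$ and $\bar v_i=u_id$. As $c_i^{-1}d$ is a reflection, we have $dc_i^{-1}d=c_i$. Thus
\begin{equation}\label{eq:intercalate}
 (u_i,v_i),\ (\bar u_i,\bar v_i)\ \text{ have colour }c_i,\qquad
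 (u_i,\bar v_i),\ (\bar u_i,v_i)\ \text{ have colour }d.
\end{equation}
Exchange these two pairs between $\sigma_{c_i}$ and $\sigma_d$. After these exchanges $\sigma_d$ contains $(u_1,v_1)$ and $(u_2,v_2)$; replace them by $(u_1,v_2)$ and $(u_2,v_1)$.

The switch \emph{uses} the elements of $G^2$ in \eqref{eq:intercalate}, together with $(u_2,v_2)$ if $d=c_2$. It is \emph{legal} if $c_1\ne c_2$ and these five or eight elements are distinct regular cells. A legal switch amounts to one move, on at most four rows, on each $\sigma_c$ with $c\in\{c_1,c_2,d\}$. The deleted cells are exactly the used cells, and the total effect is the value of the quadrilateral.

A \emph{random quadrilateral with base $y$} has $(u_2,v_1)=y$, with $u_1,v_2$ independent and uniform in $[n]$.

\begin{lemma}\label{lem:switch}
The switch of a random quadrilateral with base $y$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
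\item A given colour lies in $\{c_1,c_2,d\}$ with probability $O(1/n)$.
\item A given element of $G^2$ is used with probability $O(1/n)$ if it shares a line with $y$, and with probability $O(1/n^2)$ otherwise.
\item With probability $1-O(1/n)$, we have $c_1\ne c_2$ and the used elements are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
The colours $c_1,c_2$ are independent, and each is uniform on $n$ values. This gives (i). It also shows that $(c_i,d)$ equals a given pair of distinct colours with probability $O(n^{-2})$.

The elements $(u_1,v_1)$, $(\bar u_1,v_1)$, $(u_2,v_2)$ and $(u_2,\bar v_2)$ share a line with $y$, and each determines one of $c_1,c_2,d$. Every other used element determines a pair $(c_i,d)$ with $c_i\ne d$. This gives (ii).

If $c_1\ne c_2$, two used elements can coincide only when both have colour $d$. Then $u_1=u_2$, or $v_1=v_2$, or $d$ was chosen at random and equals $u_1^{-1}v_2$ or $u_2^{-1}v_1$. This gives (iii).
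\end{proof}

\subsection{The initial factorization}

Let $H$ and $\cB$ be as in Theorem~\ref{thm:avoid}. We may assume that every member of $\cB$ is disjoint from $H$. Put
\[
 Z=\{x:\mu_x(\cB)\ge\delta\},\qquad
 \cB_0=\cB\setminus\cU(Z),\qquad
 h=\left\lceil\frac{4\log n}{\log\log n}\right\rceil.
\]
Then $|Z|=O(1/\delta)$ by \eqref{eq:heavy}, and $\mu_x(\cB_0)<\delta$ for all $x$. For $x\in Z$, let $\cT_x$ consist of the permutations in $S_n(x)\setminus\cB$ that are disjoint from $H$. By hypothesis, $\mu(\cT_x)\ge\delta^2$.

Let $P(\rho,\pi)$ be the probability that independent ejections of all cells of $\rho\cap H$ from $\rho$ involve pairwise distinct rows and together produce $\pi$. Define
\[
 w(\rho)=\begin{cases}\sum_{\pi\in\cB_0}P(\rho,\pi)&\text{if }|\rho\cap H|\le h,\\ 1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:weight}
We have $\mu(w)=O(1)$ and $\max_x\mu_x(w)=O(\delta)$.
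\end{lemma}

\begin{proof}
The proportion of permutations with $|\rho\cap H|>h$ is at most $(2t)^h/h!\le n^{-3}$. Given $\pi$, an ejection is determined by its cell $(u,v)\in H$ and its row $u'$, because $u''=\pi^{-1}(v)$. Hence
\[
 \sum_\rho P(\rho,\pi)\le\sum_j\binom{tn}j n^j\,n^{-2j}\le e^t,
\]
which gives $\mu(w)=O(1)$. If $x\in H$, the same sum restricted to $\rho\ni x$ is at most $e^t/n$, so $\mu_x(w)=O(1/n)$. If $x\notin H$, then $h$ or fewer ejections use $x$ with probability at most $2h/n$. In this case $\mu_x(w)\le e^t\mu_x(\cB_0)+2h/n+n^{-2}$.
\end{proof}

We next bound the effect of the switches by a distribution that does not depend on $H$ or $\cB$. For $c\in\Omega$ and a nonidentity $\gamma\in S_n$, let $\kappa_y(c,\gamma)$ be the probability that the switch of a random quadrilateral with base $y$ is legal and replaces $\sigma_c$ by $\sigma_c\gamma$. Put
\[
 \Lambda_c(\gamma)=32\sum_y\Bigl(\one_{H_0}(y)+\frac{3h}n\Bigr)\kappa_y(c,\gamma),
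 \qquad|\Lambda_c|=\sum_\gamma\Lambda_c(\gamma).
\]
Lemma~\ref{lem:switch}(i) gives $\sum_\gamma\kappa_y(c,\gamma)=O(1/n)$ and $|\Lambda_c|=O(h)$. Let $\Gamma_c$ be the product of a Poisson number, with mean $|\Lambda_c|$, of independent samples from the distribution proportional to $\Lambda_c$. It moves $O(h)$ points in expectation. For every $\rho$,
\begin{equation}\label{eq:compound}
 \sum_{j\ge0}\frac1{j!}\sum_{\gamma_1,\ldots,\gamma_j}w(\rho\gamma_1\cdots\gamma_j)\prod_{i=1}^j\Lambda_c(\gamma_i)
 =e^{|\Lambda_c|}\,\E\,w(\rho\Gamma_c)=n^{o(1)}\,\E\,w(\rho\Gamma_c).
\end{equation}
Taking expectations over $\Gamma_c$ only, define
\[
 W_c=\E\,w(\sigma_c\Gamma_c),\qquad
 V_y=\sum_{c,\gamma}\kappa_y(c,\gamma)\,\E\,w(\sigma_c\gamma\Gamma_c)\le3.
\]

Now relabel $H$, $\cB$, $Z$, the families $\cT_x$ and $w$ at random, keeping $L_0$ and $H_0$ fixed. The expectation of $\sum_c(w(\sigma_c)+W_c)$ is $O(1)$. We claim that the expectation of $V_y^2$ is $O(h/n^2)$. Expand the square as a sum over $(c,\gamma)$ and $(c',\gamma')$. The terms with $c=c'$ have coefficients summing to $O(1/n)$, and each has expectation at most $\|w\|^2=O(1/n)$. If $c\ne c'$, then $\sigma_c\gamma\Gamma_c$ and $\sigma_{c'}\gamma'\Gamma_{c'}$ share $O(h)$ cells in expectation, so \eqref{eq:pair} proves the claim.

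By Markov's inequality, we can fix a relabelling for which the conclusions of Proposition~\ref{prop:select} hold, at most $\sqrt n$ colours satisfy $w(\sigma_c)+W_c>\theta$, and
\begin{equation}\label{eq:good-bases}
 V_y\le\theta\quad\text{for all $y\in H_0$ and for all but at most $\sqrt n$ other cells $y$.}
\end{equation}

Replace the bundle covering each $x\in Z$ by the version in Proposition~\ref{prop:select}(ii), and call its member in $\cT_x$ \emph{frozen}. Replace every other bundle containing some $\sigma_c$ with $w(\sigma_c)+W_c>\theta$ by a version on which $w\le\theta$. Let $L$ be the resulting one-factorization, and call the members of the unreplaced bundles \emph{active}. Then
\begin{equation}\label{eq:good-factors}
 w(\sigma)\le\theta\ \text{ for every unfrozen }\sigma\in L,\qquad
 W_c\le\theta\ \text{ for every active }\sigma_c.
\end{equation}
In particular, every factor of $L$ contains at most $h$ cells of $H$. A cell is \emph{available} if it is regular, lies in an active factor, and is not in $H$. Since only $O(\sqrt n)$ bundles were replaced, each line has $O(n/m)$ unavailable cells.

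\subsection{Proof of Theorem~\ref{thm:avoid}}

\begin{proof}
\emph{The operations.} Orient $H\setminus H_0$ from rows to columns and $H_0\setminus H$ from columns to rows. Every vertex has equal in-degree and out-degree, so these edges split into closed trails with total value $H_0-H$. Eject each cell $(u,v)\in H\setminus H_0$ from the factor of $L$ containing it. In its trail, replace the step $uv$ by $u\,v'u'v''u''v$. The effects of the ejections and the values of the new walks add up to $H_0-H$.

For each new walk $p_1\cdots p_{2l}$, choose independent uniform vertices $q_1,\ldots,q_{2l}$, with $q_i$ on the side opposite to $p_i$. Form the quadrilaterals
\[
 p_ip_{i+1}q_{i+1}q_i\quad(i\in\mathbb Z/2l\mathbb Z),\qquad
 q_iq_{i+1}q_{2l-i}q_{2l+1-i}\quad(1\le i\le l-1).
\]
Each edge other than the edges $p_ip_{i+1}$ is traversed once in each direction, so their values add up to the value of the walk. Our operations are the ejections and the switches of all these quadrilaterals.

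The independent variables are the two rows of each ejection, the vertices $q_i$, and one uniform rotation for each quadrilateral, which selects $d$ when needed. Each switch depends on at most five variables, and each variable belongs to $O(1)$ operations.

Each quadrilateral $Q$ has a positive edge $y(Q)$ such that, conditionally on $y(Q)$, it is a random quadrilateral with that base. We label $Q$ accordingly when forming its switch. There are three cases.
\begin{itemize}
\item If $Q$ contains a positive edge $p_ip_{i+1}$, take this edge. It is a fixed cell of $H_0$, or it is uniform on the factor of the corresponding ejection.
\item If $Q$ contains a negative edge $p_ip_{i+1}$, its ends are independent and one of them is uniform. Take the edge $p_jq_j$ at the other end. It is uniform on a line or on $[n]^2$.
\item Otherwise take either positive edge. It is uniform on $[n]^2$.
\end{itemize}
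In this list, each cell of $H_0$ occurs at most once, each factor at most $2h$ times, each line $O(1)$ times, and $[n]^2$ occurs $O(n)$ times. Therefore
\begin{equation}\label{eq:intensity}
 \sum_Q\Pr(y(Q)=y)\le\one_{H_0}(y)+3h/n.
\end{equation}

\emph{The bad events.} An ejection \emph{fails} if $u'=u''$ or it uses a cell of $H$. A switch \emph{fails} if it is illegal or uses an unavailable cell. We apply Lemma~\ref{lem:LLL} to four classes of events. For each class we show that the total weight at any variable is $o(1)$.

(A) \emph{A given operation fails.} This has probability $O(h/n)$ for an ejection. For a switch it has probability $O(1/m)$, by Lemma~\ref{lem:switch}. Each variable belongs to $O(1)$ such events.

(B) \emph{Two given operations with a common variable act on a common factor.} Each variable belongs to $O(1)$ such events, and we claim that each has probability $O(1/n)$. Distinct ejections share no variable. For an ejection and a switch, use Lemma~\ref{lem:switch}(i).

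For two switches, each relevant colour is either a randomly chosen $d$ or the colour of a negative edge. A randomly chosen $d$ is uniform on at least $n/2$ values, given all other variables. Each edge of the construction is negative in at most one quadrilateral, and distinct negative edges depend on distinct sets of variables. Indeed, the negative edges arising from an ejection depend on $\{u'\}$, $\{u',u''\}$ and $\{u''\}$, and every other negative edge is identified by its vertices $q_i$. The colour of a negative edge is injective as a function of each of its variables. Two such colours therefore agree with probability at most $1/n$.

(C) \emph{Two given operations with no common variable use a common cell.} By \eqref{eq:intensity} and Lemma~\ref{lem:switch}(ii), the expected number of switches using a given cell is $O(h/n)$. The same bound holds for ejections. By independence, the events of this class involving a given operation have total probability $O(h/n)$. Each of them depends on at most ten variables.

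(D) \emph{A given set of operations produces a member of $\cB_0$.} More precisely, let $\sigma\in L$ be unfrozen and not contained in $H_0$, and let $R_\sigma$ be the set of all ejections from $\sigma$. Let $S$ be a set of switches such that no two operations in $R_\sigma\cup S$ share a variable. We allow only $S=\varnothing$ if $\sigma$ is not active. The event $D(\sigma,S)$ is that these operations do not fail, all act on $\sigma$, use disjoint sets of cells, and together turn $\sigma$ into a member of $\cB_0$. It depends on at most $2h+5|S|$ variables. If $R_\sigma\cup S=\varnothing$, the event is empty because $w(\sigma)<1$, and we omit it.

If $\sigma$ is not active, the weight of $D(\sigma,\varnothing)$ is at most $4^hw(\sigma)\le n^{o(1)}\theta$. Now let $\sigma_c$ be active. Identify each switch with its quadrilateral, and put $\kappa_Q=\E\kappa_{y(Q)}$. Then
\begin{equation}\label{eq:D}
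 \Pr\bigl(D(\sigma_c,S)\bigr)\le\sum_{(\gamma_Q)_{Q\in S}}w\Bigl(\sigma_c\prod_{Q\in S}\gamma_Q\Bigr)\prod_{Q\in S}\kappa_Q(c,\gamma_Q),
\end{equation}
where the $\gamma_Q$ have disjoint supports. To see this, expose the independent switches in $S$ and put $\rho=\sigma_c\prod\gamma_Q$. The event requires that $\rho\cap H=\sigma_c\cap H$, since the switches delete no cell of $H$ and members of $\cB_0$ avoid $H$. It also requires that the ejections involve only rows on which $\rho$ and $\sigma_c$ agree. Its conditional probability is thus at most $w(\rho)$.

By \eqref{eq:intensity}, we have $32\sum_Q\kappa_Q(c,\gamma)\le\Lambda_c(\gamma)$. Multiply \eqref{eq:D} by $4^h32^{|S|}$ and use \eqref{eq:compound} and \eqref{eq:good-factors}. For fixed $c$, the events $D(\sigma_c,S)$ have total weight at most $n^{o(1)}W_c\le n^{o(1)}\theta$. In the same way, for fixed $Q$, the events with $Q\in S$ have total weight at most
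\[
 n^{o(1)}\sum_{c,\gamma}\kappa_Q(c,\gamma)\,\E\,w(\sigma_c\gamma\Gamma_c)
 =n^{o(1)}\,\E V_{y(Q)}\le n^{o(1)}(\theta+3n^{-1/2}).
\]
The last step uses \eqref{eq:good-bases}: the base $y(Q)$ is either a fixed cell of $H_0$ or takes each value with probability at most $1/n$. A variable of $D(\sigma,S)$ belongs to an ejection from $\sigma$ or to a switch in $S$. Hence this class too has total weight $o(1)$ at every variable.

\emph{Conclusion.} Choose an outcome in which no bad event occurs. By (A), (B) and (C), the moves delete disjoint sets of cells, so they can all be made. They affect neither the frozen factors nor the $t$ factors in $H_0$. After discarding the latter, we have $n-t$ permutations with matrix sum
\[
 \bigl([n]^2-H_0\bigr)+(H_0-H)=[n]^2-H.
\]
They therefore partition the complement of $H$. By (B), the operations acting on any one factor share no variable, so (D) shows that no unfrozen factor ends in $\cB_0$. The frozen factors lie outside $\cB$ and cover $Z$. The other factors thus avoid $Z$, and they also lie outside $\cB$.
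\end{proof}

\section{Proofs of the extremal theorems}

Throughout this section, $\nu(\cF)<s$, and we write
\[
 k=s-1,\qquad f=\one_{\cF},\qquad\xi=k-\mu(\cF)\ge0.
\]

\subsection{Proof of Theorem~\ref{thm:stability}}

\begin{proof}
The first inequality is immediate. The case $\xi=0$ of the second is the theorem of Cao and Zhang. If $\xi>0$, any bounded range of $n$ can be absorbed into $K$, so assume that $n$ is large. It is enough to find a set $X$ of any size with $\mu(|f-N_X|)=O(\xi)$. Indeed, this implies $\bigl||X|-k\bigr|=O(\xi)$, and we can then add or delete cells.

Split $[n]$ into parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Choose odd permutations $\alpha$ and $\beta$ whose supports are these two parts, each consisting of one or two cycles of length at least $n/5$. Put $\gamma=\alpha\beta$ and $J=\lfloor n/10\rfloor$. The powers $\gamma^0,\ldots,\gamma^{2J-1}$ are pairwise disjoint; extend them to a one-factorization $L$. For distinct $i,j<2J$, the exchange
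\begin{equation}\label{eq:exchange}
 \{\gamma^i,\gamma^j\}\longrightarrow\{\alpha^i\beta^j,\alpha^j\beta^i\}
\end{equation}
preserves the covered cells. Relabel $L$ at random. The expected sum of $f$ over $L$ is $k-\xi$, and after any exchanges the sum is at most $k$. Thus every rule for making exchanges has expected gain at most $\xi$.

Let $\Delta_j$ be the gain from exchanging the pair $\gamma^{2j},\gamma^{2j+1}$, for $0\le j<J$. These variables have the same distribution and mean zero, and $|\Delta_j|\le2$. Making exactly the exchanges with positive gain gives $J\,\E|\Delta_0|\le2\xi$, so $\E\Delta_0^2\le4\xi/J$. On the other hand, $\alpha^{-1}\beta$ is conjugate to $\gamma$, and \eqref{eq:fourier} gives
\[
 \E\Delta_0^2=4\sum_\lambda\|f_\lambda\|^2\bigl(1+\hat\chi_\lambda(\gamma)-\hat\chi_\lambda(\alpha)-\hat\chi_\lambda(\beta)\bigr).
\]
The bracket is $0$ for $(n)$ and $(n-1,1)$. It is $4$ for $(1^n)$ and $2+o(1)$ for $(2,1^{n-2})$. For every other $\lambda$, it is at least $1/2-o(1)$ by Lemma~\ref{lem:character}. Hence the squared distance from $f$ to $U_n$ is $O(\xi/n)$. If $f$ has mean at most $1/2$, Theorem~\ref{thm:FKN}(ii) finishes the proof.

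Otherwise it gives a set $Y$ with $\mu(|1-f-N_Y|)=O(\xi)$. We show that all but $O(\xi)$ cells of $Y$ lie in one line. Take a maximal collection of disjoint compatible pairs $(y,y')$ in $Y$, and let $q$ be its size.

Call such a pair \emph{split} if, in the relabelled $L$, the cell $y$ lies in the $\alpha$-part of some $\gamma^i$ and $y'$ lies in the $\beta$-part of some $\gamma^j$, where $i,j<2J$ are distinct. This has probability $1/100+o(1)$. The exchange \eqref{eq:exchange} then creates one factor containing both cells and another factor $\rho$ avoiding the $2\times2$ box that they span. The relabellings fixing $y$ and $y'$ act transitively on the permutations avoiding this box. Thus, given that the pair is split, $\rho$ is uniform on these permutations, and $f(\rho)=1$ with probability at least $1/2-O(1/n)$.

Call $y\in Y$ \emph{spoilt} if $1-f\ne N_Y$ on the factor of $L$ containing $y$. Whenever $1-f\ne N_Y$, we have $N_Y\le2|1-f-N_Y|$, so the expected number of spoilt cells is $O(\xi)$. The factor through an unspoilt cell has $f=0$ and contains no other cell of $Y$. We may therefore make the exchanges simultaneously for all split pairs with $f(\rho)=1$ and no spoilt cell, and each gains at least $1$. It follows that $q/300-O(\xi)\le\xi$, so $q=O(\xi)$.

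Delete the $q$ pairs from $Y$. No two of the remaining cells are compatible, so they lie in one line. Their complement $X$ in that line satisfies $\mu(|f-N_X|)=O(\xi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:HM}}

Call $\ell\in U_n$ \emph{integral} if it is an integer combination of the functions $N_x$. Write $g_+=\max\{g,0\}$ and $g_-=\max\{-g,0\}$. We first sharpen one side of the approximation in Theorem~\ref{thm:stability}.

\begin{proposition}\label{prop:majorant}
If $\xi\le1/2$, there is an integral $\ell\in U_n$ with $\mu(\ell)=k$ and $\mu((f-\ell)_+)=o(1)$.
\end{proposition}

\begin{proof}
Take $X$ from Theorem~\ref{thm:stability}, and put $g=f-N_X$. Then $g\le1$, $\mu(|g|)=O(1)$, and $g$ has nonpositive sum on every one-factorization. Put
\[
 \cE=\{g\ne0\},\qquad Z=\{x:\mu_x(\cE)\ge\delta\},\qquad
 \cE_0=\cE\setminus\cU(Z),\qquad\cA_0=\cE_0\cap\{g=1\}.
\]
By \eqref{eq:heavy}, $|Z|=O(1/\delta)$. For $x\in Z$, let $a_x$ be the largest integer for which
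\[
 \cT_x=\{\sigma\in S_n(x):g(\sigma)\ge a_x\}
\]
has mass at least $\delta^2$. Then $|a_x|=O(1)$. If $a_x<0$, then $\mu_x(\cE)\ge1/2$, which holds for only $O(1)$ cells. Hence $a=\sum_{x\in Z}a_x$ is bounded below by an absolute constant.

Relabel at random. For a bundle $B$, let $P_B$ be the proportion of its versions that have one member in $\cA_0$ and no other member in $\cE\cup\cU(Z)$. Note that $P_B=0$ if $B$ covers a cell of $Z$.

Suppose that the conclusions of Proposition~\ref{prop:select} hold for $w=\one_{\cE_0}$. In each bundle covering a cell of $Z$, choose the version given by (ii). In each bundle with $P_B>0$, choose a version counted by $P_B$. In every other bundle, choose a version avoiding $\cE_0$. The spare factors have $g=0$. Summing $g$ over this one-factorization gives
\[
 a+|\{B:P_B>0\}|\le0.
\]
In particular, $a\le0$. Moreover, $P_B\le\overline w(B)\le\theta$, so $P=\sum_BP_B$ is $O(\theta)$ with probability $1-o(1)$.

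For every relabelling, $P$ is at most the average of $|L\cap\cA_0|$ over the one-factorizations $L$ obtained by choosing versions. By convexity and \eqref{eq:pair}, $\E P^2=O(1)$. The Cauchy--Schwarz inequality now gives $\E P=o(1)$. On the other hand, applying \eqref{eq:pair} to $\cE\cup\cU(Z)$, which has mass $O(1/\delta)$, gives
\[
 \E P\ge\frac{|\Omega|}n\,\mu(\cA_0)-nm\cdot O(\delta^{-2}n^{-2}).
\]
Therefore $\mu(\cA_0)=o(1)$.

Put $\ell=N_X+\sum_{x\in Z}a_xN_x$. Consider separately the permutations with $N_Z=0$, $N_Z=1$ and $N_Z\ge2$. By the maximality of each $a_x$ and \eqref{eq:heavy},
\[
 \mu((f-\ell)_+)\le\mu(\cA_0)+O(|Z|\delta^2)+O(|Z|^2/n)=o(1).
\]
Finally, $-\xi-a=\mu(f-\ell)\le o(1)$. Since $a$ is a nonpositive integer and $\xi\le1/2$, we get $a=0$, and so $\mu(\ell)=k$.
\end{proof}

The next lemma verifies and classifies the examples.

\begin{lemma}\label{lem:examples}
Let $X$ be a set of $k$ cells in one line. Suppose that $\eta\notin\cU(X)$, $x\notin\eta$ and $\cD=\cD(\eta,x)\subseteq\cU(X)$. Then $\cH=(\cU(X)\cup\{\eta\})\setminus\cD$ satisfies
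\[
 |\cH|=k(n-1)!-d_{n,1}+1,\qquad\nu(\cH)\le k<\tau(\cH).
\]
Up to isomorphism, the families of this form are $\cH_{n,s}$ and, for $s\ge n-1$, $\cH'_{n,s}$. These two are not isomorphic.
\end{lemma}

\begin{proof}
The size is clear. A one-factorization has exactly $k$ members in $\cU(X)$, and if it contains $\eta$, then its factor through $x$ lies in $\cD$. Hence $\nu(\cH)\le k$.

Suppose that a set $X'$ of $k$ cells meets every member of $\cH$, and put $g=N_{X'}-N_X$. Then $\mu(g)=0$ and $g(\eta)\ge1$. Also $g\ge0$ outside $\cD$, and $g\ge-1$ on $\cD$. So $g(\sigma)=-1$ for some $\sigma\in\cD$. As $\omega$ ranges over the transpositions, the permutation $\sigma\omega$ gains each cell outside $\sigma$ once and loses each cell of $\sigma$ exactly $n-1$ times. Therefore
\[
 \sum_\omega\bigl(g(\sigma\omega)-g(\sigma)\bigr)=\mu(g)-ng(\sigma)=n.
\]
Every term is nonnegative, and it is at least $1$ when $\sigma\omega\notin\cD$. However, $n-1$ transpositions remove $x$, and at least $(n-2)/2$ others introduce a cell of $\eta$. This contradiction shows that $\tau(\cH)>k$.

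Both $\cH_{n,s}$ and $\cH'_{n,s}$ have the stated form. Conversely, we may assume that $X=\{1\}\times[k]$ and $\eta(1)=n$. Write $x=(i,j)$. If $i=1$, then $x\in X$, and relabelling gives $\cH_{n,s}$. If $i\ne1$, then by \eqref{eq:poisson} the members of $\cD$ take every value outside $\{j,n\}$ at $1$. Thus $[n]\setminus[k]\subseteq\{j,n\}$. For $j\ne n$, relabelling gives $\cH'_{n,s}$. For $j=n$, we have $k=n-1$, and $\cU(X)$ is also the union of the $1$-cosets $S_n((i',n))$ with $i'\ne1$. Inversion then reduces this to the case $x\in X$.

If $S_n(z)\subseteq\cH'_{n,s}$, then $z$ differs from $(1,n)$ and shares a line with it, so $z\notin\eta_0$. By \eqref{eq:poisson}, $z$ also shares a line with $(2,n-1)$. Thus $\cH'_{n,s}$ contains at most two $1$-cosets, whereas $\cH_{n,s}$ contains at least $s-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HM}]
Suppose that $\nu(\cF)\le k<\tau(\cF)$ and $|\cF|\ge k(n-1)!-d_{n,1}+1$. It suffices to show that $\cF$ has the form in Lemma~\ref{lem:examples}. We have $\xi\le1/e+o(1)$. Take $\ell$ from Proposition~\ref{prop:majorant}, and put
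\[
 g=f-\ell,\qquad\cA=\{g>0\},\qquad\cB=\{g<0\}.
\]
By \eqref{eq:linear-sum}, the integer-valued function $g$ has nonpositive sum on every one-factorization. Moreover,
\begin{equation}\label{eq:budget}
 \sum_\sigma g(\sigma)\ge1-d_{n,1},\qquad\mu(\cB)\le\mu(g_-)\le1/e+o(1).
\end{equation}

We first show that $\cA\ne\varnothing$. Otherwise $\ell\ge f\ge0$. Write $\ell(\sigma)=\sum_ia_{i,\sigma(i)}$ with integers $a_{i,j}$. By Egerv\'ary's theorem on the assignment problem~\cite[Chapter~17]{Schrijver}, there are integers $p_i,q_j$ with $p_i+q_j\le a_{i,j}$ and $\sum p_i+\sum q_j=\min\ell\ge0$. Subtract $p_i+q_j$ from each $a_{i,j}$, and add $\min\ell$ to each entry of the first row. This represents $\ell$ with nonnegative integer coefficients, whose sum is $\mu(\ell)=k$. Their support meets every member of $\cF$, contrary to $\tau(\cF)>k$.

Fix $\eta\in\cA$. Every one-factorization containing $\eta$ meets $\cB$. By Theorem~\ref{thm:avoid} with $H=\eta$, there is a cell $x\notin\eta$ with $\mu(\cD(\eta,x)\setminus\cB)<n^{-1/50}$. Since $\cD(\eta,x)$ has mass $1/e+o(1)$, \eqref{eq:budget} gives
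\begin{equation}\label{eq:close}
 \mu\bigl(\cB\triangle\cD(\eta,x)\bigr)=o(1).
\end{equation}
Distinct $1$-cosets meet in mass $O(1/n)$, so $x$ is the same for all $\eta\in\cA$.

Let $\pi\in\cD(\eta,x)$. Apply Theorem~\ref{thm:avoid} with $H=\eta\cup\pi$ and the forbidden family $\cB\setminus S_n(x)$. Its hypothesis holds: this family has mass $o(1)$, while by \eqref{eq:poisson} each cell outside $H$ lies in $(e^{-2}+o(1))(n-1)!$ permutations avoiding $H$. We obtain a one-factorization containing $\eta$ and $\pi$ whose other factors lie outside $\cB$, since they do not contain $x$. Consequently,
\begin{equation}\label{eq:blocked}
 g(\pi)\le-g(\eta)\qquad(\eta\in\cA,\ \pi\in\cD(\eta,x)).
\end{equation}
Together with \eqref{eq:budget}, this shows that $g=1$ on $\cA$.

For $\eta,\eta'\in\cA$, the family $\cD(\eta,x)\cap\cD(\eta',x)$ has mass $1/e+o(1)$ by \eqref{eq:close}. By \eqref{eq:poisson}, this forces $|\eta\cup\eta'|=n+o(n)$. Hence $|\cA|\le n^{o(n)}=o((n-2)!)$.

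Suppose that $\eta\ne\eta'$. Their symmetric difference contains a cycle of length at least four. The two adjacent vertices forming $x$ cannot cover all edges of this cycle, so one of its cells $y$ is compatible with $x$. Say $y\in\eta\setminus\eta'$. By \eqref{eq:poisson}, at least $(n-2)!/3$ members of $\cD(\eta',x)$ contain $y$, and none of them lies in $\cD(\eta,x)$. Now \eqref{eq:blocked} gives
\[
 \sum_\sigma g(\sigma)\le|\cA|-d_{n,1}-(n-2)!/3<1-d_{n,1},
\]
contrary to \eqref{eq:budget}. Thus $\cA=\{\eta\}$. Writing $\cD=\cD(\eta,x)$, we conclude from \eqref{eq:budget} and \eqref{eq:blocked} that
\begin{equation}\label{eq:exact}
 f=\ell+\one_{\{\eta\}}-\one_{\cD}.
\end{equation}

It remains to show that $\ell$ is Boolean. By \eqref{eq:exact}, we have $-1\le\ell\le2$. The value $-1$ can occur only at $\eta$, and the value $2$ only on $\cD$. Since $\ell\in U_n$, the changes in $\ell$ caused by disjoint transpositions add. If $\ell(\eta)=-1$, then each transposition increases $\ell$ at $\eta$, and four disjoint ones give a value at least $3$. If $\ell(\sigma)=2$, choose four disjoint transpositions, each of which introduces a cell of $\eta$ into $\sigma$. Each decreases $\ell$, so together they give a value at most $-2$. Both cases are impossible.

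By Theorem~\ref{thm:FKN}(i), $\ell=N_X$ for a set $X$ of $\mu(\ell)=k$ cells in one line. As $f$ is Boolean, \eqref{eq:exact} forces $\eta\notin\cU(X)$ and $\cD\subseteq\cU(X)$. Lemma~\ref{lem:examples} completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:gap}}

\begin{proof}
If $\tau(\cF)\ge s$, apply Theorem~\ref{thm:HM}. Otherwise $\cF\subseteq\cU(X)$, where $X$ consists of $k$ cells that are not all in one line. List $X$ starting with two compatible cells. Only two other cells are compatible with neither of them, and those two are compatible with each other. Hence at least $\max\{1,k-2\}$ cells in the list are compatible with an earlier cell, and
\[
 |\cU(X)|\le k(n-1)!-\max\{1,k-2\}(n-2)!.
\]
This proves the bound.

Equality in the last display holds for $X=\{(1,1),(2,2)\}$ if $k=2$, and for $X=(\{1\}\times[k-1])\cup\{(2,1)\}$ if $k\ge3$. If such a family $\cU(X)$ lay in a union of $k$ disjoint $1$-cosets, then $n-k$ cells outside $X$ would be compatible with no cell of $X$. There are at most two such cells, and none if $k\ge4$. These families and $\cH_{n,s}$ therefore show that the bound is attained.
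\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:HM} leaves finitely many pairs $(n,s)$ of \cite[Problem~5.1]{CZ} open. We have not computed $n_0$, and the value given by our proof is very large. Some lower bound on $n$ is needed for the classification. For example, the permutations in $S_5$ that fix at least two of the points $1,2,3$ form an intersecting family of size $14=|\cH_{5,2}|$. No cell lies in more than $10$ of them, whereas one cell lies in $13$ members of $\cH_{5,2}$. This example does not contradict the numerical bound.

\begin{problem}
Does the inequality in Theorem~\ref{thm:HM} hold for all $n\ge4$ and $2\le s\le n$? What is the least $n_0$ for which the classification holds?
\end{problem}

\end{document}
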